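\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm,enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Gal}{Gal}

\title[Hypergeometric series with algebraic parameters]
{Denominators and integrality of hypergeometric series with algebraic parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

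\begin{document}

\begin{abstract}
Let $F(z)$ be a hypergeometric series whose parameters are arbitrary algebraic numbers, and let $D(N)$ be the common denominator of its coefficients of index at most $N$. We prove that either $\log D(N)=O(N)$ or $\log D(N)\asymp N\log N$, and we give an effective criterion that tells which case occurs. In particular, an irrational lower parameter can only be compensated by upper parameters that are rational affine functions of it. We deduce a criterion for the N-integrality of $F(z)$, which extends Christol's criterion to parameters of any degree. It answers a question of Hong and Wang when $1$ is the only rational lower parameter, and also for arbitrary rational parameters under a condition on the Galois action. The main tool is a bound for the large primes shared by two Pochhammer symbols, which we obtain from an interpolation determinant involving many scales at once.
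\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\bm\alpha=(\alpha_1,\ldots,\alpha_r)$ and $\bm\beta=(\beta_1,\ldots,\beta_s)$ be tuples of elements of $\overline{\Q}\setminus\Z_{\leq0}$, called the upper and the lower parameters. We consider the hypergeometric series
$$F(z)=\sum_{n\geq0}\cQ(n)z^n,\qquad \cQ(n)=\frac{(\alpha_1)_n\cdots(\alpha_r)_n}{(\beta_1)_n\cdots(\beta_s)_n},$$
where $(x)_n=x(x+1)\cdots(x+n-1)$. A factor $n!$ in the denominator is counted as a lower parameter equal to $1$.

\begin{defi}
We denote by $D(N)$ the least positive integer such that $D(N)\cQ(n)$ is an algebraic integer for all $n\leq N$. The series $F$ is \emph{N-integral} if there is an integer $c\geq1$ such that $c^n\cQ(n)$ is an algebraic integer for all $n\geq0$.
\end{defi}

Two basic questions are whether $D(N)$ grows at most exponentially and whether $F$ is N-integral. The second one asks whether $F$ can be reduced modulo almost every prime. For rational parameters both answers are classical. The growth is at most exponential exactly when $r\geq s$, by an estimate that goes back to Siegel \cite{Sie}, and N-integrality is decided by Christol's criterion \cite{Chr} (see also \cite{DRR}).

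Less is known for irrational parameters. Galochkin \cite{Gal} answered the first question when $r=s$, which is the case of $G$-functions: the irrational parameters must come in pairs $(\alpha_i,\beta_j)$ with $\alpha_i-\beta_j\in\Z_{\geq0}$. Rivoal \cite{Riv} gave another proof, based on the theory of $G$-operators. Hong and Wang \cite{HW} asked for an effective criterion for N-integrality with algebraic parameters, and they found one when all the parameters lie in a single quadratic field. Their proof uses the equidistribution of the roots of quadratic congruences to prime moduli \cite{DFI,Tot}, as do the height estimates for quadratic parameters in \cite{KKL}. No such equidistribution theorem is available in arbitrary degree.

The difficulty comes from large primes. If $\beta$ is irrational, then at least half of the logarithmic size of $(\beta)_n$ is carried by primes much larger than $n$. When $r>s$ the numerator of $\cQ(n)$ is big enough to contain all of them, and one has to prove that it does so only for an algebraic reason. We prove this in every degree. This settles the first question for all algebraic parameters, and the second one outside a case that we describe below.

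\subsection{Main results}
Let $d$ be the least common denominator of the rational parameters, with $d=1$ if there are none. Let $K$ be a finite Galois extension of $\Q$ that contains all the parameters and a primitive $d$-th root of unity $\zeta$. For $\sigma\in\Gal(K/\Q)$ we put
$$e(\sigma)=\#\{i:\sigma\alpha_i=\alpha_i\}-\#\{j:\sigma\beta_j=\beta_j\}.$$

Two irrational parameters $\gamma,\gamma'$ belong to the same \emph{family} if $\gamma'\in\Q\gamma+\Q$. In each family $\cL$ we fix an element $\theta=\theta_\cL$. Every $\gamma\in\cL$ is then equal to $a_\gamma\theta+c_\gamma$ with $a_\gamma\in\Q^*$ and $c_\gamma\in\Q$. Replacing $\theta$ by an indeterminate $T$, we set $\gamma(T)=a_\gamma T+c_\gamma$ and
$$\cQ_\cL(n,T)=\prod_{i:\,\alpha_i\in\cL}(\alpha_i(T))_n\Big/\prod_{j:\,\beta_j\in\cL}(\beta_j(T))_n\ \in\Q(T).$$

Finally we recall Christol's order. Let $\langle x\rangle$ be the element of $(0,1]$ that is congruent to $x$ modulo $\Z$. For $a\in(\Z/d\Z)^*$ and rational parameters $\gamma,\gamma'$, we write $\gamma\preceq_a\gamma'$ if $\langle a\gamma\rangle<\langle a\gamma'\rangle$, or if $\langle a\gamma\rangle=\langle a\gamma'\rangle$ and $\gamma\geq\gamma'$.

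We consider the following three conditions.
\begin{enumerate}[label=(\textbf{C}\arabic*)]
\item For every family $\cL$ there is a nonzero $h_\cL\in\Q[T]$ such that $h_\cL(T)\cQ_\cL(n,T)$ is a polynomial for all $n\geq0$.
\item For every $\sigma\in\Gal(K/\Q)$ we have $e(\sigma)\geq0$.
\item For every $a\in(\Z/d\Z)^*$ and every rational lower parameter $\beta\neq1$,
$$\#\{i:\alpha_i\in\Q,\ \alpha_i\preceq_a\beta\}\geq\#\{j:\beta_j\in\Q,\ \beta_j\preceq_a\beta\}.$$
\end{enumerate}
They do not depend on the choice of $K$ or of the $\theta_\cL$.

\begin{theo}\label{theo_den}
Let $\bm\alpha$ and $\bm\beta$ be any tuples of elements of $\overline\Q\setminus\Z_{\leq0}$.
\begin{enumerate}[label=(\arabic*)]
\item If $(\mathbf{C}1)$ and $(\mathbf{C}2)$ hold, then there is an integer $c\geq1$ such that
$$c^n\lcm(1,2,\ldots,cn)^s\,\cQ(n)$$
is an algebraic integer for all $n\geq1$. In particular $\log D(N)=O(N)$.
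\item Otherwise there are constants $c',c''>0$ such that, for all large $N$,
$$c'N\log N\leq\log D(N)\leq c''N\log N.$$
\end{enumerate}
\end{theo}

Our second result involves the following hypothesis.
\begin{enumerate}[label=(\textbf{H})]
\item For every $a\in(\Z/d\Z)^*$, some $\sigma\in\Gal(K/\Q)$ with $\sigma\zeta=\zeta^a$ fixes no irrational parameter.
\end{enumerate}

\begin{theo}\label{theo_int}
Let $\bm\alpha$ and $\bm\beta$ be any tuples of elements of $\overline\Q\setminus\Z_{\leq0}$.
\begin{enumerate}[label=(\arabic*)]
\item If $F$ is N-integral, then $(\mathbf{C}1)$ and $(\mathbf{C}2)$ hold.
\item If $(\mathbf{C}1)$, $(\mathbf{C}2)$ and $(\mathbf{C}3)$ hold, then $F$ is N-integral.
\item Suppose that $(\mathbf{H})$ holds, or that every rational lower parameter is equal to $1$. Then $F$ is N-integral if and only if $(\mathbf{C}1)$, $(\mathbf{C}2)$ and $(\mathbf{C}3)$ hold.
\end{enumerate}
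\end{theo}

\begin{coro}\label{coro_poly}
Let $f=f_0\prod_j(x+\beta_j)$ and $g=g_0\prod_i(x+\alpha_i)$ belong to $\Z[x]$. Suppose that $f$ has no rational root and that $g$ has no root in $\Z_{\geq0}$. Then there is an integer $c\geq1$ such that
$$f(0)f(1)\cdots f(n-1)\quad\text{divides}\quad c^n\,g(0)g(1)\cdots g(n-1)\quad\text{for all }n\geq1$$
if and only if $(\mathbf{C}1)$ holds. In that case, for every nonconstant irreducible factor $f_1$ of $f$, there are rational numbers $\lambda\geq1$ and $\mu$ such that $f_1(\lambda x+\mu)$ divides $g$ in $\Q[x]$.
\end{coro}

Some remarks on these statements are in order.

\smallskip
\textbullet\quad The criteria are effective. Conditions $(\mathbf{C}2)$, $(\mathbf{C}3)$ and $(\mathbf{H})$ are finite by definition, and in Section~\ref{sec_decide} we reduce $(\mathbf{C}1)$ to finitely many inequalities.

\smallskip
\textbullet\quad If all the parameters are rational, then $(\mathbf{C}1)$ is empty, $(\mathbf{H})$ holds, and Theorem~\ref{theo_int} is Christol's criterion. For irrational parameters, the substance of both theorems is the necessity of $(\mathbf{C}1)$.

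\smallskip
\textbullet\quad By Jordan's theorem, a finite group that acts transitively on at least two points has an element without fixed points. Hence $(\mathbf{H})$ holds, for instance, if the irrational parameters are rational affine functions of the roots of one irreducible polynomial whose splitting field meets $\Q(\zeta)$ only in $\Q$.

\smallskip
\textbullet\quad Theorem~\ref{theo_den} has no exceptional case, but Theorem~\ref{theo_int} does not answer the question of Hong and Wang in full. It leaves open the case in which $(\mathbf{C}1)$ and $(\mathbf{C}2)$ hold while $(\mathbf{C}3)$ and $(\mathbf{H})$ both fail. Example~\ref{exam_open} shows what can happen there.

\subsection{Structure of proof}
Section~\ref{sec_exam} contains examples. In Section~\ref{sec_den} we derive Theorem~\ref{theo_den} from three elementary lemmas and from Proposition~\ref{prop_gcd}. Theorem~\ref{theo_int} and Corollary~\ref{coro_poly} follow in Section~\ref{sec_int}. Two of the elementary lemmas are proved in Section~\ref{sec_aux}, and the third one in Section~\ref{sec_decide}.

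Proposition~\ref{prop_gcd} is the central step. It says that two Pochhammer symbols from different families share few large primes, on average over $A^2$ consecutive dyadic scales. Its proof, in Section~\ref{sec_gcd}, uses one determinant. Every shared prime divides this determinant to a high power, and the contributions of the $A^2$ scales add up, whereas the cost of the determinant grows only like $A$. The nonvanishing of the determinant is Lemma~\ref{lemm_interp}, which is proved in Section~\ref{sec_interp}.

Several ingredients are classical. We count valuations as Christol does \cite{Chr}, and Chebotarev's theorem is used in a similar way in \cite{KKL}. Lemma~\ref{lemm_cheb} is the argument of Chebyshev and Nagell \cite{Nag}. Interpolation determinants are due to Laurent \cite{Lau}, and the use of binomial polynomials in auxiliary constructions is due to Fel'dman (see \cite{Wal}). Comparing a curve with its translates is standard in zero estimates \cite{Mas}, and so is the passage from positivity on a blow-up to interpolation (see \cite[Chapter~5]{Laz} and \cite{FN}).

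\section{Examples}\label{sec_exam}

We write the examples as products of values of polynomials. This changes $\cQ(n)$ by a geometric factor, which affects neither theorem.

\begin{exem}
Let $t\geq1$ be an integer and let
$$u_n=\prod_{k=0}^{n-1}\frac{(k^3+4)^t}{k^3+2}.$$
The two cubics have the same number of roots modulo every large prime, and $(\mathbf{C}2)$ holds. However, the family of the lower parameter $2^{1/3}$ contains no upper parameter, so $(\mathbf{C}1)$ fails. Thus, however large $t$ is, the common denominator of $u_0,\ldots,u_N$ is at least $\exp(c'N\log N)$ for some $c'>0$ and all large $N$. Only the case $t=1$ is a case with $r=s$.
\end{exem}

\begin{exem}
Let $\theta$ be an irrational algebraic number and let $t\geq1$. The term $(\theta/2)_n^t/(\theta)_n$ does not satisfy $(\mathbf{C}1)$, because every negative odd integer is a pole of $(T/2)_n^t/(T)_n$ for large $n$. On the other hand,
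$$\frac{(T/2)_n((T+1)/2)_n}{(T)_n}=4^{-n}(T+n)_n$$
is a polynomial. Now take $f=x^5-x-1$ and
$$u_n=\frac{(1/3)_n}{(2/3)_n}\prod_{k=0}^{n-1}\frac{f(2k)f(2k+1)}{f(k)}.$$
Conditions $(\mathbf{C}1)$ and $(\mathbf{C}2)$ hold, so the denominators grow at most exponentially. The splitting field of $f$ has group $S_5$ and its only quadratic subfield is $\Q(\sqrt{2869})$, so $(\mathbf{H})$ holds. Condition $(\mathbf{C}3)$ fails for $a=2$. Hence $\sum u_nz^n$ is not N-integral.
\end{exem}

\begin{exem}\label{exam_open}
Consider
$$u_n=\prod_{k=0}^{n-1}\frac{(k^2-2)(k^2-3)(k^2-6)}{2k+1},\qquad u'_n=\prod_{k=0}^{n-1}\frac{(k^3+2)(k^2+3)}{2k+1}.$$
In both cases $(\mathbf{C}1)$ and $(\mathbf{C}2)$ hold, while $(\mathbf{C}3)$ and $(\mathbf{H})$ fail. Let $q$ be a power of a prime $p>3$. One of $2,3,6$ is a square modulo $q$, and one of its two square roots lies in $[1,(q-1)/2]$. It follows that $\sum u_nz^n$ is N-integral. So the hypothesis in (3) of Theorem~\ref{theo_int} cannot be removed. For $\sum u'_nz^n$ to be N-integral, the root of $x^3+2$ modulo $p$ would have to lie in $(0,p/2)$ for every large prime $p\equiv2\bmod3$. Our method gives no information on statements of this kind.
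\end{exem}

\section{Proof of Theorem~\ref{theo_den}}\label{sec_den}

Throughout, $\p$ denotes a nonzero prime ideal of the ring of integers of $K$, and $p$ is the prime number below it. A sum over $p>x$ runs over all the corresponding ideals $\p$. We let $v_\p$ be the valuation with value group $\Z$, and we put $w_\p=(\log\mathrm{N}\p)/[K:\Q]$. If $p$ is unramified, then $\sigma_\p$ is the Frobenius element of $\p$. We write $y^+=\max(y,0)$, and $h$ is the absolute logarithmic height. For $x\in K^*$ we have
\begin{equation}\label{eq_height}
\sum_\p v_\p(x)w_\p=\frac{\log|\mathrm{N}_{K/\Q}(x)|}{[K:\Q]},\qquad\sum_\p v_\p(x)^+w_\p\leq h(x).
\end{equation}
For fixed $\gamma\in K$ and variable $k\in\Z$ we have $h(\gamma+k)\leq\log(|k|+1)+O(1)$.

For $l\geq1$ we set
$$\Delta_{\p,l}(n)=\sum_{i=1}^r\#\{0\leq k<n:v_\p(\alpha_i+k)\geq l\}-\sum_{j=1}^s\#\{0\leq k<n:v_\p(\beta_j+k)\geq l\}.$$
We write $\Delta_{\p,l}=\Delta_{\p,l}^{\mathrm{rat}}+\Delta_{\p,l}^{\mathrm{irr}}$ for the contributions of the rational and of the irrational parameters.

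\begin{lemm}\label{lemm_val}
For every $\p$ and every parameter $\gamma$ we have $\sum_{0\leq k<n}|v_\p(\gamma+k)|=O_\p(n)$. Moreover, there is a finite set $S$ of prime numbers such that the following assertions hold for $p\notin S$, $l\geq1$ and $n\geq0$.
\begin{enumerate}[label=(\arabic*)]
\item The prime $p$ is unramified and does not divide $d$, the parameters are $\p$-integral, and the numbers $a_\gamma$ are $\p$-units. In particular $v_\p(\cQ(n))=\sum_{l\geq1}\Delta_{\p,l}(n)$.
\item Let $\gamma$ be a parameter. The set $\{k\in\Z:v_\p(\gamma+k)\geq l\}$ is one residue class modulo $p^l$ if $\sigma_\p\gamma=\gamma$, and it is empty otherwise. In particular, if $n=up^l+n'$ with $0\leq n'<p^l$, then
\begin{equation}\label{eq_period}
\Delta_{\p,l}(n)=u\,e(\sigma_\p)+\Delta_{\p,l}(n')\quad\text{and}\quad-s\leq\Delta_{\p,l}(n')\leq r.
\end{equation}
\item If $(\mathbf{C}1)$ holds, then $\Delta^{\mathrm{irr}}_{\p,l}(n)\geq0$.
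\end{enumerate}
\end{lemm}

\begin{lemm}\label{lemm_cheb}
Let $\beta$ be an irrational parameter, and let $k_0\geq0$, $b\geq1$ and $B\geq1$ be fixed integers. Then
$$\sum_{0\leq m<N}\ \sum_{p>BN}v_\p(\beta+k_0+bm)\,w_\p\geq\tfrac12N\log N+O(N).$$
\end{lemm}

\begin{lemm}\label{lemm_poles}
Suppose that $(\mathbf{C}1)$ fails. Then there are a family $\cL$, a lower parameter $\beta\in\cL$ and integers $k_0\geq0$, $b\geq1$ such that, for every $k\in k_0+b\Z_{\geq0}$, the function $\cQ_\cL(k+1,T)$ has a pole at the root of $\beta(T)+k$.
\end{lemm}

For irrational $\gamma,\gamma'\in K$ we measure the common large prime factors of their translates by
$$\Gamma_{\gamma,\gamma'}(N)=\sum_{p>2N}\ \sum_{\substack{k,k'\in\Z\\|k|,|k'|\leq N}}\min\bigl(v_\p(\gamma+k),v_\p(\gamma'+k')\bigr)^+w_\p.$$
For each $\p$, at most one pair $(k,k')$ contributes. So \eqref{eq_height} gives $\Gamma_{\gamma,\gamma'}(N)=O(N\log N)$. This trivial bound would give $A^2$ in place of $A$ on the right-hand side of the next inequality.

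\begin{prop}\label{prop_gcd}
There is an absolute constant $c_0$ with the following property. Let $\gamma,\gamma'\in K$ be such that $1,\gamma,\gamma'$ are linearly independent over $\Q$, and let $A\geq2$ be an integer. Then, as the integer $N$ tends to infinity,
$$\sum_{t=1}^{A^2}2^{-t}\,\Gamma_{\gamma,\gamma'}(2^tN)\leq c_0A\,N\log N+O(N),$$
where the implied constant depends on $A$, $\gamma$, $\gamma'$ and $K$.
\end{prop}

We now prove the theorem, granting these four statements.

\begin{proof}[Proof of Theorem~\ref{theo_den}]
(1). Choose an integer $c\geq1$ such that $|d(\gamma+k)|\leq cn$ for all rational parameters $\gamma$ and all $0\leq k<n$. Let $p\notin S$. By \eqref{eq_period} and $(\mathbf{C}2)$, we have $\Delta_{\p,l}(n)\geq-s$ for all $l$. If $p^l>cn$, then $\Delta^{\mathrm{rat}}_{\p,l}(n)=0$, and therefore $\Delta_{\p,l}(n)\geq0$ by (3) of Lemma~\ref{lemm_val}. Hence $\lcm(1,\ldots,cn)^s\cQ(n)$ is $\p$-integral. For each of the finitely many $\p$ above $S$, Lemma~\ref{lemm_val} gives $|v_\p(\cQ(n))|=O(n)$. It remains to replace $c$ by a suitable multiple.

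\smallskip
(2). Let $q\geq1$ be an integer such that $q\gamma$ is an algebraic integer for every parameter $\gamma$. Then $D(N)$ divides $q^{rN}\prod_j\mathrm{N}_{K/\Q}\bigl(q^N(\beta_j)_N\bigr)$, which gives the upper bound. For the lower bound we use
$$\log D(N)=\sum_\p v_\p(D(N))w_\p,\qquad v_\p(D(N))\geq\max_{n\leq N}\bigl(-v_\p(\cQ(n))\bigr)^+.$$

\textbf{Case I: $(\mathbf{C}2)$ fails.} Let $\sigma$ satisfy $e(\sigma)\leq-1$, let $N$ be large, and let $\p$ satisfy $\sigma_\p=\sigma$ and $\sqrt N<p\leq N$. By \eqref{eq_period}, we have $\Delta_{\p,1}(N)\leq-\lfloor N/p\rfloor+r$, and $\Delta_{\p,l}(N)\leq r$ for $l\geq2$. By \eqref{eq_height}, $\Delta_{\p,l}(N)$ vanishes when $l$ exceeds a constant independent of $\p$ and $N$. Thus $v_\p(\cQ(N))\leq-N/p+O(1)$. Summing over these $\p$, we get
$$\log D(N)\geq N\sum_{\substack{\sqrt N<p\leq N\\\sigma_\p=\sigma}}\frac{w_\p}{p}+O(N).$$
By Chebotarev's theorem, the last sum is $\gg\log N$.

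\smallskip
\textbf{Case II: $(\mathbf{C}1)$ fails.} Let $\cL$, $\beta$, $k_0$ and $b$ be given by Lemma~\ref{lemm_poles}, and put $\theta=\theta_\cL$ and $c=k_0+b$. The set $I_N=\{k_0+bm:0\leq m<N\}$ is contained in $[0,cN)$. Let $J$ be the set of indices $i$ such that $\alpha_i$ is irrational and does not belong to $\cL$. For $i\in J$, the numbers $1,\beta,\alpha_i$ are linearly independent over $\Q$.

Consider the following rational numbers:
\begin{itemize}
\item the numbers $\gamma+k'$, where $\gamma$ is a rational parameter and $0\leq k'<cN$;
\item the differences of two distinct numbers among the roots of the polynomials $\gamma(T)+k'$, where $\gamma\in\cL$ and $0\leq k'<cN$.
\end{itemize}
They are nonzero, they have bounded denominators, and their size is $O(N)$. So there is an integer $B\geq2c$ such that all of them are $p$-adic units when $p>BN$. We take $N$ so large that no such $p$ lies in $S$.

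Let $p>BN$, and suppose that $\varepsilon=v_\p(\beta+k)$ is positive for some $k\in I_N$. This $k$ is unique. We estimate $v_\p(\cQ(k+1))$. The rational parameters contribute $0$. Let $y$ be the root of $\beta(T)+k$, so that $v_\p(\theta-y)=\varepsilon$. A factor $\gamma+k'$ with $\gamma\in\cL$ is equal to $a_\gamma(\theta-y')$, where $y'$ is the root of $\gamma(T)+k'$. Its valuation is $\varepsilon$ if $y'=y$ and $0$ otherwise. Hence the family $\cL$ contributes
$$\varepsilon\,\ord_y\cQ_\cL(k+1,T)\leq-\varepsilon.$$
The remaining lower parameters contribute at most $0$. For $i\in J$, the parameter $\alpha_i$ contributes at most $\varepsilon_i=\sum_{0\leq k'<cN}v_\p(\alpha_i+k')$, and this sum has at most one nonzero term. Since $k+1\leq cN$, we obtain
$$v_\p(D(cN))\geq\Bigl(\varepsilon-\sum_{i\in J}\varepsilon_i\Bigr)^+\geq\varepsilon-\sum_{i\in J}\min(\varepsilon,\varepsilon_i).$$
We multiply by $w_\p$, sum over $\p$, and apply Lemma~\ref{lemm_cheb}. This gives
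\begin{equation}\label{eq_one_scale}
\log D(cN)\geq\tfrac12N\log N-\sum_{i\in J}\Gamma_{\beta,\alpha_i}(cN)+O(N).
\end{equation}

Fix an integer $A\geq2$ with $A^2/2-c_0crA\geq1$. We apply \eqref{eq_one_scale} with $2^tN$ in place of $N$, multiply by $2^{-t}$, and sum over $1\leq t\leq A^2$. The function $D$ is nondecreasing and $\sum_t2^{-t}<1$. So Proposition~\ref{prop_gcd}, applied with $cN$ in place of $N$, yields
$$\log D(2^{A^2}cN)\geq\Bigl(\frac{A^2}{2}-c_0crA\Bigr)N\log N+O(N)\geq N\log N+O(N).$$
This holds for all large $N$. As $D$ is nondecreasing, the lower bound follows.
\end{proof}

\section{Proof of Theorem~\ref{theo_int} and Corollary~\ref{coro_poly}}\label{sec_int}

We first recall, following Christol \cite{Chr}, the meaning of $(\mathbf{C}3)$. Let $p$ be a large prime, let $q=p^l$, and let $a$ satisfy $aq\equiv1\bmod d$. For a rational parameter $\gamma$, the number
$$k_q(\gamma)=q\langle a\gamma\rangle-\gamma$$
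is an integer in $[0,q-1]$, and it is the only integer $k$ in this interval with $v_\p(\gamma+k)\geq l$. Since $p$ is large, $k_q(\gamma)\leq k_q(\gamma')$ if and only if $\gamma\preceq_a\gamma'$, and $k_q(\gamma)=q-1$ if and only if $\gamma=1$. For $0\leq n<q$ we have
$$\Delta^{\mathrm{rat}}_{\p,l}(n)=\#\{i:\alpha_i\in\Q,\ k_q(\alpha_i)<n\}-\#\{j:\beta_j\in\Q,\ k_q(\beta_j)<n\}.$$
This function of $n$ vanishes at $0$. It can decrease only at the points $n=k_q(\beta)+1$, where $\beta\neq1$ is a rational lower parameter. Consequently,
\begin{equation}\label{eq_christol}
\Delta^{\mathrm{rat}}_{\p,l}(n)\geq0\text{ for all }0\leq n<q\iff\text{the inequalities of $(\mathbf{C}3)$ hold for }a.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo_int}]
By the first assertion of Lemma~\ref{lemm_val}, $F$ is N-integral if and only if its coefficients are $\p$-integral for all but finitely many $\p$ (see also \cite[Theorem~1.3]{HW}).

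(1). If $F$ is N-integral, then $\log D(N)=O(N)$, and we apply Theorem~\ref{theo_den}.

(2). Let $p$ be large, let $l\geq1$, and write $n=up^l+n'$ with $0\leq n'<p^l$. By \eqref{eq_period},
$$\Delta_{\p,l}(n)=u\,e(\sigma_\p)+\Delta^{\mathrm{rat}}_{\p,l}(n')+\Delta^{\mathrm{irr}}_{\p,l}(n').$$
The three terms are nonnegative by $(\mathbf{C}2)$, by \eqref{eq_christol} and by (3) of Lemma~\ref{lemm_val}, respectively. Hence $v_\p(\cQ(n))\geq0$.

(3). If every rational lower parameter equals $1$, then $(\mathbf{C}3)$ is empty and there is nothing more to prove. Suppose that $(\mathbf{H})$ holds and that $(\mathbf{C}3)$ fails for some $a$. We must show that $F$ is not N-integral. By $(\mathbf{H})$ and Chebotarev's theorem, there are infinitely many $\p$ such that $ap\equiv1\bmod d$ and $\sigma_\p$ fixes no irrational parameter. Take such a $\p$ with $p$ large. By \eqref{eq_christol}, there is $n<p$ with $\Delta^{\mathrm{rat}}_{\p,1}(n)<0$. For $l\geq2$ we have $\Delta^{\mathrm{rat}}_{\p,l}(n)=0$, because $0<|d(\gamma+k)|<p^2$ for every rational parameter $\gamma$ and $0\leq k<p$. By (2) of Lemma~\ref{lemm_val}, all the $\Delta^{\mathrm{irr}}_{\p,l}(n)$ vanish. Thus $v_\p(\cQ(n))<0$.
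\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro_poly}]
The divisibility property is equivalent to the N-integrality of $F$. There is no rational lower parameter, so by Theorem~\ref{theo_int} it suffices to check that $(\mathbf{C}1)$ implies $(\mathbf{C}2)$. If $(\mathbf{C}1)$ holds, then the degree in $T$ of $\cQ_\cL(n,T)$ is bounded below, so each family contains at least as many upper parameters as lower ones. An automorphism fixes either all members of a family or none of them. This gives $(\mathbf{C}2)$.

Now assume $(\mathbf{C}1)$, let $-\beta$ be a root of $f_1$, and let $\cL$ be the family of $\beta$. We may take $\theta_\cL=\beta$. For all large integers $k$, the function $\cQ_\cL(k+1,T)$ has no pole at $T=-k$. So there is an upper parameter $\alpha\in\cL$ such that $-k\leq\alpha(-k)\leq0$ for infinitely many $k$. This forces $0<a_\alpha\leq1$. The irreducible polynomial $f_1((x+c_\alpha)/a_\alpha)$ vanishes at $-\alpha$, and hence it divides $g$.
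\end{proof}

\section{Proof of Proposition~\ref{prop_gcd}}\label{sec_gcd}

For $z=(z_1,z_2)$ we write $|z|=\max(|z_1|,|z_2|)$. Given integers $A\geq2$ and $N\geq1$, we put
$$X=2^{A^2}N,\qquad U=\{0,\ldots,N-1\}^2,\qquad V=\{(a,b)\in\Z^2:0<|(a,b)|\leq A\}.$$
We shall use the lattice points that stay away from the rational directions of small height:
$$\Omega=\Bigl\{z\in\Z^2:\ N\leq|z|\leq2X\ \text{ and }\ |az_1+bz_2|\geq\frac{|z|}{4A^3}\ \text{ for all }(a,b)\in V\Bigr\}.$$
To each $z\in\Omega$ we attach the multiplicity $m(z)=\lfloor2X/|z|\rfloor$. It satisfies $1\leq m(z)\leq2^{A^2+1}$. For a polynomial $G$ in two variables, $\partial^{i,j}G(z)$ denotes the coefficient of $x^iy^j$ in $G(z_1+x,z_2+y)$.

\begin{lemm}\label{lemm_interp}
There is an absolute integer constant $c_1\geq1$ with the following property. Let $A\geq2$, $N\geq5\cdot2^{A^2}$ and $\xi\in\C^2\setminus\Z^2$, and put $E=c_1AX$. Then the linear forms
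$$G\mapsto\partial^{i,j}G(z)\quad(z\in\Omega,\ i+j<m(z))\qquad\text{and}\qquad G\mapsto G(\xi+u)\quad(u\in U)$$
are linearly independent on the space of polynomials $G\in\C[x,y]$ of degree at most $E$.
\end{lemm}

\begin{proof}[Proof of Proposition~\ref{prop_gcd}]
We embed $K$ in $\C$, put $\xi=(\xi_1,\xi_2)=(-\gamma,-\gamma')$, and let $E=c_1AX$. In this proof, the constants implied by $O(\cdot)$ may depend on $A$, $\xi$ and $K$, while $c_2,c_3$ are absolute. Note that $X$ and $E$ are $O(N)$. Let $q\geq1$ be an integer such that $q\xi_1$ and $q\xi_2$ are algebraic integers. We suppose that $N>q$ and that $N$ is large in terms of $A$.

\smallskip
\textbf{Step I: reduction to a weighted sum over primes.} For $z\in\Z^2$ put
$$\mu_\p(z)=\min\bigl(v_\p(\xi_1-z_1),v_\p(\xi_2-z_2)\bigr).$$
Let $\cP$ be the set of $\p$ with $p>E$ for which there is a point $z_\p\in\Z^2$ with $|z_\p|\leq X$ and $\mu_\p(z_\p)>0$. This point is unique because $E\geq2X$. We write $\mu_\p=\mu_\p(z_\p)$ and
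$$\omega_\p=\frac{N}{\max(N,|z_\p|)}\,\mu_\p w_\p.$$
There are $O(N/\log N)$ ideals $\p$ with $p\leq E$. By \eqref{eq_height}, each of them contributes $O(\log N)$ to $\Gamma_{\gamma,\gamma'}(2^tN)$. Moreover, the sum of $2^{-t}$ over the integers $t\geq1$ with $2^tN\geq|z_\p|$ is at most $2N/\max(N,|z_\p|)$. Therefore
\begin{equation}\label{eq_reduction}
\sum_{t=1}^{A^2}2^{-t}\Gamma_{\gamma,\gamma'}(2^tN)\leq2\sum_{\p\in\cP}\omega_\p+O(N).
\end{equation}
We split $\cP$ into three parts. The set $\cP_1$ consists of the $\p$ with $|z_\p|\leq4A^4N$. The set $\cP_2$ consists of the other $\p$ for which $|az_{\p,1}+bz_{\p,2}|\leq|z_\p|/A^3$ for some $(a,b)\in V$. The set $\cP_3$ consists of the remaining ones.

\smallskip
\textbf{Step II: the sets $\cP_1$ and $\cP_2$.} Let $(a,b)\in V$ and $j\in\Z$. The number $a\xi_1+b\xi_2-j$ is nonzero, because $1,\gamma,\gamma'$ are linearly independent. Its valuation at $\p\in\cP$ is at least $\mu_\p$ whenever $az_{\p,1}+bz_{\p,2}=j$. Thus \eqref{eq_height} gives, for $1\leq Y\leq X$,
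\begin{equation}\label{eq_strip}
\sum_{\substack{\p\in\cP\\|az_{\p,1}+bz_{\p,2}|\leq Y}}\mu_\p w_\p\leq\sum_{|j|\leq Y}h(a\xi_1+b\xi_2-j)\leq3Y\bigl(\log N+O(1)\bigr).
\end{equation}
We sort the primes according to the ranges $|z_\p|\leq N$ and $2^{t-1}N<|z_\p|\leq2^tN$, where $1\leq t\leq A^2$. We give the first range the index $t=0$. In the range of index $t$ we have $\omega_\p\leq2^{1-t}\mu_\p w_\p$.

By \eqref{eq_strip} with $(a,b)=(1,0)$ and $Y=2^tN$, each range contributes at most $6N\log N+O(N)$ to $\sum\omega_\p$. The set $\cP_1$ meets at most $4\log_2A+4$ ranges.

By \eqref{eq_strip} with $Y=2^tN/A^3$, summed over $(a,b)\in V$, the primes of $\cP_2$ in a given range contribute at most $6(2A+1)^2A^{-3}N\log N+O(N)$. The set $\cP_2$ meets at most $A^2$ ranges. Altogether,
\begin{equation}\label{eq_P12}
\sum_{\p\in\cP_1\cup\cP_2}\omega_\p\leq c_2A\,N\log N+O(N).
\end{equation}

\smallskip
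\textbf{Step III: a determinant and its size.} We form the matrix whose rows are indexed by the linear forms of Lemma~\ref{lemm_interp}, whose columns are indexed by the polynomials $\binom xk\binom y{k'}$ with $k+k'\leq E$, and whose entries are the values of the forms at these polynomials. Let $R$ be the number of rows, so that $R=O(N^2)$. By Lemma~\ref{lemm_interp}, the matrix has a nonzero $R\times R$ minor $\Theta\in K$.

If $x\in\C$ and $Y\geq|x|$ is an integer, then $|\binom xk|\leq\binom{Y+k}{k}\leq2^{Y+k}$. By Cauchy's inequalities on polydiscs of radius $1$, all the conjugates of all the entries have modulus at most $e^{O(N)}$. Hence all the conjugates of $\Theta$ have modulus at most $R!\,e^{O(NR)}=e^{O(N^3)}$.

Next we clear denominators. Let $\lambda=\lcm(1,\ldots,E)=e^{O(N)}$. For $n\in\Z$ we have
$$\binom{n+x}{k}=\sum_{l=0}^k\binom n{k-l}\binom xl,\qquad\binom xl=\frac{(-1)^{l-1}x}{l}\prod_{i=1}^{l-1}\Bigl(1-\frac xi\Bigr)\quad(l\geq1).$$
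So, for $k\leq E$, the coefficient of $x^i$ in $\binom{n+x}k$ lies in $\lambda^{-i}\Z$. Thus a row attached to a point of $\Omega$ becomes integral after multiplication by $\lambda^{2^{A^2+1}}$. Each of the $N^2$ rows attached to $\xi+U$ becomes integral after multiplication by $E!\,q^E$. Hence $\Lambda\Theta$ is a nonzero algebraic integer, where
$$\Lambda=\lambda^{2^{A^2+1}R}\,(E!\,q^E)^{N^2},\qquad\log\Lambda\leq N^2E\log N+O(N^3).$$
No prime $p>E$ divides $\Lambda$. The first formula in \eqref{eq_height}, applied to $\Lambda\Theta$, now gives
\begin{equation}\label{eq_upper}
\sum_{\p\in\cP_3}v_\p(\Theta)w_\p\leq N^2E\log N+O(N^3).
\end{equation}

\smallskip
\textbf{Step IV: the primes of $\cP_3$ divide the determinant.} Let $\p\in\cP_3$, let $u\in U$, and put $z=z_\p+u$. Since $4A^4N<|z_\p|\leq X$, we have $N\leq|z|\leq2|z_\p|\leq2X$. For $(a,b)\in V$ we also have
$$|az_1+bz_2|\geq\frac{|z_\p|}{A^3}-2AN\geq\frac{|z_\p|}{2A^3}\geq\frac{|z|}{4A^3}.$$
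Therefore $z\in\Omega$, and $m(z)\geq\lfloor X/|z_\p|\rfloor\geq X/(2|z_\p|)$.

Put $\eta=\xi-z_\p$. Both coordinates of $\eta$ have valuation at least $\mu_\p$. Every polynomial $G$ that indexes a column has $\p$-integral coefficients, because $p>E$, and
$$G(\xi+u)=\sum_{i,j}\partial^{i,j}G(z)\,\eta_1^i\eta_2^j.$$
The terms with $i+j<m(z)$ form a linear combination of the rows attached to $z$, with coefficients that do not depend on $G$. We subtract this combination from the row attached to $\xi+u$. All the entries of the new row have valuation at least $\mu_\p m(z)$. We do this for every $u\in U$. The determinant does not change, and the other rows are $\p$-integral. Hence
$$v_\p(\Theta)w_\p\geq N^2\,\frac{X}{2|z_\p|}\,\mu_\p w_\p=\frac{NX}{2}\,\omega_\p.$$
Together with \eqref{eq_upper} and $E=c_1AX$, this yields
\begin{equation}\label{eq_P3}
\sum_{\p\in\cP_3}\omega_\p\leq c_3A\,N\log N+O(N),
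\end{equation}
with $c_3=2c_1$. The proposition follows from \eqref{eq_reduction}, \eqref{eq_P12} and \eqref{eq_P3}.
\end{proof}

\section{Proof of Lemma~\ref{lemm_interp}}\label{sec_interp}

We use the Kawamata--Viehweg vanishing theorem in the following form \cite[Theorem~4.3.1]{Laz}. Let $\Sigma$ be a smooth complex projective surface with canonical divisor $K_\Sigma$, and let $L$ be a divisor such that $L^2>0$ and $L\cdot C\geq0$ for every irreducible curve $C\subset\Sigma$. Then $H^1(\Sigma,\mathcal O_\Sigma(K_\Sigma+L))=0$.

In this section all implied constants are absolute. We put $M(z)=m(z)+1$ for $z\in\Omega$. The set $\Omega$ is the union of the $A^2+2$ shells
$$\Omega_t=\{z\in\Omega:2^tN\leq|z|<2^{t+1}N\},\qquad0\leq t\leq A^2+1,$$
and we have
\begin{equation}\label{eq_shell}
M(z)\leq\frac{4X}{2^tN}\qquad(z\in\Omega_t).
\end{equation}
The main point is that every irreducible curve $C\subset\mathbb P^2_\C$, of any degree $\kappa$, satisfies
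\begin{equation}\label{eq_curve}
\sum_{z\in\Omega}M(z)\mult_zC\ll AX\kappa.
\end{equation}

\smallskip
\textbf{Step I: proof of \eqref{eq_curve} for lines.} By \eqref{eq_shell}, we may assume that the line contains two points of $\Omega$. It then has an equation $az_1+bz_2=j$ with $a,b,j\in\Z$ and $a,b$ coprime. Put $H=|(a,b)|$. Consecutive integer points of the line differ by $\pm(b,-a)$, so at most $2^{t+2}N/H+1$ of them lie in $\Omega_t$. By \eqref{eq_shell}, this shell contributes at most
$$\frac{16X}{H}+\frac{4X}{2^tN}.$$
The second terms add up to at most $8X$. If $H>A$, the first terms add up to at most $16X(A^2+2)/A\ll AX$. If $H\leq A$, then $(a,b)\in V$, and the points of $\Omega$ on the line satisfy
$$\frac{|j|}{2A}\leq|z|\leq4A^3|j|.$$
So the line meets $O(\log A)$ shells, and \eqref{eq_curve} holds in this case too.

\smallskip
\textbf{Step II: proof of \eqref{eq_curve} for $\kappa\geq2$.} For $z\in\Z^2$ put $\nu(z)=\mult_zC$ if $z\in\Omega$, and $\nu(z)=0$ otherwise. An irreducible curve that is invariant under a nonzero translation contains infinitely many collinear points, so it is a line. Hence $C$ differs from each of its nontrivial translates, and B\'ezout's theorem gives
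$$\sum_z\nu(z)\nu(z+u)\leq\kappa^2\qquad(u\in\Z^2\setminus\{0\}).$$
We also need a bound for $u=0$. The genus formula gives $\sum\nu(z)(\nu(z)-1)\leq\kappa^2$. Intersecting $C$ with vertical lines gives $\sum\nu(z)\leq(4X+1)\kappa$. As $5X\leq N^2$, we obtain $\sum\nu(z)^2\leq2N^2\kappa^2$.

We tile $\Z^2$ by the squares $B=Nv+U$, $v\in\Z^2$, and we put $\nu(B)=\sum_{z\in B}\nu(z)$. Then
$$\sum_B\nu(B)^2\leq\sum_{|u|<N}\sum_z\nu(z)\nu(z+u)\leq6N^2\kappa^2.$$
Let $M(B)$ be the maximum of $M$ on $B\cap\Omega$, or $0$ if this set is empty. At most $4^{t+2}$ squares meet $\Omega_t$. So \eqref{eq_shell} gives
\begin{equation}\label{eq_squares}
\sum_BM(B)^2\leq\sum_{t=0}^{A^2+1}4^{t+2}\Bigl(\frac{4X}{2^tN}\Bigr)^2\ll\frac{A^2X^2}{N^2}.
\end{equation}
The left-hand side of \eqref{eq_curve} is at most $\sum_BM(B)\nu(B)$. By the Cauchy--Schwarz inequality, this is $\ll(AX/N)\cdot N\kappa$, as required.

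\smallskip
\textbf{Step III: conclusion.} The sets $\Omega$ and $\xi+U$ are disjoint because $\xi\notin\Z^2$. Let $\pi:\Sigma\to\mathbb P^2_\C$ be the blow-up of all their points. Let $\mathcal H$ be the pullback of a line, and let $\mathcal E_P$ be the exceptional curve above a point $P$. We consider
$$L=(E+3)\mathcal H-\sum_{z\in\Omega}M(z)\mathcal E_z-2\sum_{u\in U}\mathcal E_{\xi+u}.$$
We have $L\cdot\mathcal E_P>0$ for every exceptional curve. Let $C$ be an irreducible plane curve of degree $\kappa$, with strict transform $\widetilde C$. The set $\xi+U$ consists of $N$ points on each of $N$ vertical lines. Hence $\sum_u\mult_{\xi+u}C\leq N\kappa$: this is clear if $C$ is one of these lines, and it follows from B\'ezout's theorem otherwise. By \eqref{eq_curve},
$$L\cdot\widetilde C\geq\bigl(E-O(AX)\bigr)\kappa.$$
By \eqref{eq_squares}, we have $\sum_zM(z)^2\ll A^2X^2$, and so $L^2\geq E^2-O(A^2X^2)$. Thus, if the absolute constant $c_1$ is large enough, the vanishing theorem applies to $L$.

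Since $K_\Sigma=-3\mathcal H+\sum_P\mathcal E_P$, we have
$$K_\Sigma+L=E\mathcal H-\sum_{z\in\Omega}m(z)\mathcal E_z-\sum_{u\in U}\mathcal E_{\xi+u}.$$
Let $\mathcal I$ be the ideal sheaf of the functions that vanish to order at least $m(z)$ at each $z\in\Omega$ and that vanish on $\xi+U$. Then $\pi_*\mathcal O_\Sigma(K_\Sigma+L)=\mathcal I(E)$. By the Leray spectral sequence, $H^1(\mathbb P^2,\mathcal I(E))$ injects into $H^1(\Sigma,\mathcal O_\Sigma(K_\Sigma+L))=0$. Hence the polynomials of degree at most $E$ map onto $H^0(\mathbb P^2,\mathcal O/\mathcal I)$. This is the assertion of the lemma.\qed

\section{Proof of Lemmas~\ref{lemm_val} and~\ref{lemm_cheb}}\label{sec_aux}

\begin{proof}[Proof of Lemma~\ref{lemm_val}]
Fix $\p$ and a parameter $\gamma$. We have $v_\p(\gamma+k)\geq\min(0,v_\p(\gamma))$. Two integers $k$ with $v_\p(\gamma+k)\geq l$ differ by at least $p^{l/v_\p(p)}$. By \eqref{eq_height}, there is no such $k$ in $[0,n)$ unless $l=O(\log(n+1))$. Summing over $l\geq1$, we get $\sum_{k<n}v_\p(\gamma+k)^+=O(n)$. This proves the first assertion.

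We choose $S$ so that (1) holds and so that, for $p\notin S$, all the nonzero numbers $\sigma\gamma-\gamma$ are $\p$-units, where $\gamma$ is a parameter and $\sigma\in\Gal(K/\Q)$. If $\sigma_\p\gamma=\gamma$, then $\gamma$ lies in $\Z_p\subset K_\p$, and the set in (2) is one residue class modulo $p^l$. Conversely, if $\gamma$ is congruent to an integer modulo $\p$, then $\sigma_\p\gamma\equiv\gamma^p\equiv\gamma\bmod\p$, and therefore $\sigma_\p\gamma=\gamma$. This proves (2).

For (3), let $\cL$ be a family and let $\theta=\theta_\cL$. For $\gamma\in\cL$ we have $\gamma+k=a_\gamma(\theta-y)$, where $y$ is the root of $\gamma(T)+k$. So the contribution of $\cL$ to $\Delta^{\mathrm{irr}}_{\p,l}(n)$ is
$$\sum_{y\in\Q:\ v_\p(\theta-y)\geq l}\ord_y\cQ_\cL(n,T).$$
By $(\mathbf{C}1)$, a term can be negative only if $y$ is a rational root of $h_\cL$. There are finitely many such $y$, and $\theta-y\neq0$ for each of them. We enlarge $S$ so that these numbers $\theta-y$ are $\p$-units for $p\notin S$. Then no negative term occurs.
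\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemm_cheb}]
Put $x_m=\beta+k_0+bm$. By the first formula in \eqref{eq_height},
$$\sum_{m<N}\sum_\p v_\p(x_m)w_\p=N\log N+O(N).$$
It remains to bound the contribution of the primes $p\leq BN$. By Lemma~\ref{lemm_val}, the primes that lie in $S$ or divide $b$ contribute $O(N)$. Any other $\p$ contributes only if $\sigma_\p\beta=\beta$. In that case at most $N/p^l+1$ values of $m<N$ satisfy $v_\p(x_m)\geq l$, and none does unless $lw_\p\leq\log N+O(1)$. Hence
$$\sum_{m<N}v_\p(x_m)w_\p\leq\frac{Nw_\p}{p-1}+\log N+O(1).$$
Let $g\geq2$ be the degree of $\beta$, and let $\rho(p)$ be the number of its conjugates in $\Q_p$. Exactly $\rho(p)[K:\Q]/g$ embeddings of $K$ in $\overline\Q_p$ send $\beta$ into $\Q_p$. So the sum of $w_\p$ over the $\p$ above $p$ with $\sigma_\p\beta=\beta$ is $\rho(p)(\log p)/g$. Mertens' estimate for the field $\Q(\beta)$ (see \cite{Nag}) reads
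$$\sum_{p\leq x}\frac{\rho(p)\log p}{p-1}=\log x+O(1),$$
where the sum is over prime numbers. There are $O(N/\log N)$ ideals $\p$ with $p\leq BN$. Their total contribution is therefore at most $g^{-1}N\log N+O(N)$, and the lemma follows.
\end{proof}

\section{Deciding condition (C1)}\label{sec_decide}

In this last section we turn $(\mathbf{C}1)$ into a finite test, and we prove Lemma~\ref{lemm_poles} along the way. Fix a family $\cL$. Let $M\geq1$ be an integer such that $Ma_\gamma\in\Z$ for all $\gamma\in\cL$. Let $Y>0$ exceed the absolute values of the roots of all the nonzero polynomials $\gamma(T)$ and $\gamma(T)-\gamma'(T)$ with $\gamma,\gamma'\in\cL$.

For $y\in\Q$ and a lower parameter $\beta\in\cL$, we say that the pair $(y,\beta)$ is \emph{polar} if $\beta(y)\in\Z_{\leq0}$ and
$$\#\{i:\alpha_i\in\cL,\ \alpha_i(y)\in\Z\cap[\beta(y),0]\}<\#\{j:\beta_j\in\cL,\ \beta_j(y)\in\Z\cap[\beta(y),0]\}.$$
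In a bounded interval there are only finitely many $y$ with $\beta(y)\in\Z$, so the following criterion can be checked in finitely many steps.

\begin{lemm}\label{lemm_test}
The family $\cL$ satisfies $(\mathbf{C}1)$ if and only if there is no polar pair $(y,\beta)$ with $Y<|y|\leq Y+M$.
\end{lemm}

\begin{proof}[Proof of Lemmas~\ref{lemm_test} and~\ref{lemm_poles}]
All the zeros and poles of $\cQ_\cL(n,T)$ are rational, and for $y\in\Q$ we have
\begin{align*}
\ord_y\cQ_\cL(n,T)={}&\#\{i:\alpha_i\in\cL,\ -\alpha_i(y)\in\{0,\ldots,n-1\}\}\\
&-\#\{j:\beta_j\in\cL,\ -\beta_j(y)\in\{0,\ldots,n-1\}\}.
\end{align*}
Thus $(y,\beta)$ is polar if and only if $k=-\beta(y)$ is a nonnegative integer and $y$ is a pole of $\cQ_\cL(k+1,T)$. As a function of $n$, the order at $y$ starts at $0$, is never less than $-s$, and can decrease only at the points $n=1-\beta_j(y)$. So $y$ is a pole of some $\cQ_\cL(n,T)$ if and only if it belongs to a polar pair. Consequently, $\cL$ satisfies $(\mathbf{C}1)$ if and only if there are finitely many polar pairs.

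On each of the half-lines $y>Y$ and $y<-Y$, the signs of the numbers $\gamma(y)$ and $\gamma(y)-\gamma'(y)$ are constant. Whether $\gamma(y)$ is an integer depends only on $y$ modulo $M$. Hence, on each half-line, whether $(y,\beta)$ is polar depends only on $\beta$ and on $y$ modulo $M$. This proves Lemma~\ref{lemm_test}.

Finally, suppose that $\cL$ does not satisfy $(\mathbf{C}1)$, and choose a polar pair $(y_0,\beta)$ with $|y_0|>Y$. Put $y_m=y_0+mMy_0/|y_0|$. Then $(y_m,\beta)$ is polar for every $m\geq0$. The nonnegative integers $-\beta(y_m)$ form a nonconstant arithmetic progression $k_0+bm$, so that $k_0\geq0$ and $b\geq1$. This proves Lemma~\ref{lemm_poles}.
\end{proof}

\end{document}
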